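# A short proof of large-data modified scattering for the three-dimensional Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie recently proved modified scattering for the defocusing Hartree equation in $\mathbb R^3$, for arbitrary data in the weighted energy space and with singular external potentials. We give a short proof. We remove the exact nonlinear phase and test the equation against the solution at time $s$, truncated at height of order $\sqrt s$. Lions' Coulomb–Sobolev inequality controls the truncation error. No entropy and no auxiliary evolution are needed. The same test-function estimate also gives Xie's two focusing theorems, with better rates.

## 1. Introduction

We consider
$$
i\partial_tu-\Delta u+Vu+\lambda\phi_uu=0,\qquad \phi_u=|x|^{-1}*|u|^2,\qquad u(0)=u_0\in\Sigma, \tag{1.1}
$$
where $\Sigma=\{f\in H^1(\mathbb R^3):xf\in L^2\}$. We write $\|\cdot\|$ for the $L^2$ norm, $M=\|u_0\|^2$, and $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. Throughout,
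$$
V=\frac{\kappa}{|x|}+V_0,\qquad \kappa\ge0,\qquad 0\le V_0\in C^1(\mathbb R^3\setminus\{0\}),\qquad V_0+|x||\nabla V_0|\lesssim |x|^{-2}+|x|^{-p}
$$
for some $p\in(1,2]$. For either sign of $\lambda$, (1.1) has a unique solution $u\in C(\mathbb R;\Sigma)$; see the Appendix.

We say that $u$ has *modified scattering* if there is $U\in L^2$ with $\|U\|^2=M$ and $\phi_U\in\dot H^1$ such that, as $t\to\infty$,
$$
\operatorname{Err}(t):=\Big\|u(t,x)-t^{-3/2}e^{-i|x|^2/(4t)}\,e^{i(\kappa t/|x|+\lambda\phi_U(x/t))\log t}\,U(x/t)\Big\|_{L^2_x}\longrightarrow0 .
$$

**Theorem A.** *Let $\lambda>0$, and suppose that*
$$
x\cdot\nabla V_0\le0,\qquad V_0+x\cdot\nabla V_0\le C\langle x\rangle^{-7}. \tag{1.2}
$$
*Then for every $u_0\in\Sigma$ the solution has modified scattering.*

The cases $V_0=0$ and $\kappa=0$ are the main results of Xie [X], namely Theorems 1 and 3 there. The next two statements contain the remaining Theorems 2 and 4 of [X].

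**Theorem B.** *Let $V=\kappa/|x|$ with $\kappa>0$, and let $\lambda<0$.*

1. *If $u_0\in\Sigma$ is radial and $|\lambda|M\le2\kappa$, then $u$ has modified scattering, $U$ is radial, and $\operatorname{Err}(t)=O(t^{-1/10}\log t)$.*
2. *If $|\lambda|M>2\kappa$, there are a radial $Q\in\Sigma$ with $\|Q\|^2=M$ and $\omega>0$ such that $e^{-i\omega t}Q$ solves (1.1). This solution does not have modified scattering.*

**Theorem C.** *Let $\kappa=0$ and $\lambda\in\mathbb R$. Suppose that, for some $0\le b<1/2$,*
$$
\int(2V+x\cdot\nabla V)|f|^2\le b\Big(\|\nabla f\|^2+\int V|f|^2\Big)\qquad\text{for all }f\in H^1. \tag{1.3}
$$
*Fix $\alpha\in(b/2,1/4)$. If $\varepsilon=\|u_0\|_\Sigma$ is small enough, depending on $V,\lambda,b,\alpha$, then $u$ has modified scattering and $\operatorname{Err}(t)\lesssim\varepsilon t^{\alpha-1/2}$.*

The corresponding rates in [X] are $t^{-1/12}$ and $t^{-(1-2b)/16}$.

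### Previous results

For $V=0$ and small data, modified scattering is due to Hayashi–Naumkin [HN] and Hayashi–Naumkin–Ozawa [HNO]. Other proofs are in [KP, PX]. For large data, Hirata [H] proved weak convergence after removing a phase that depends on the solution.

Strong convergence for large data, with the logarithmic phase, is due to Xie [X]. I know of no other proof, even for $V=0$. That proof compares the solution with an auxiliary evolution whose field is frozen at its limiting value. It propagates an entropy along both flows, and differentiates a pairing of smooth truncations of the two flows at two different heights. Five parameters are chosen in succession.

### What is new

The proof of Theorem A rests on two observations.

1. If we remove the exact phase rather than its limiting form, the Hartree term cancels completely. The resulting estimate (Lemma 2) tolerates test functions of amplitude $O(\sqrt s)$ at time $s$.
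2. Truncation at a large multiple of $\sqrt s$ discards little mass. This follows from the one-line, fixed-time inequality (2.2) of Lions [L].

These remove the frozen evolution, the entropy, the smooth truncations and the two-level comparison. One parameter remains. Theorem A is proved in Sections 2 and 3. Sections 4 and 5 are needed only for the focusing theorems. There we also replace the convexity and compactness argument of [X] at $|\lambda|M=2\kappa$ by the uncertainty principle.

Several ingredients are borrowed. Testing against the solution at an earlier time is the idea of Tsutsumi–Yajima [TY]. Solution-dependent phases appear in [H, HN]. Lemma 1, the cutoff at the origin and the use of the continuity equation for the field are as in [X]. A truncated test function, at a fixed height and for the frozen flow, appears in [X, §3.3]. The linear comparison and trial function in Section 4 and the bootstrap in Section 5 are adapted from [X]. No result of [X] is assumed.

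## 2. The rescaled equation

Let $\langle f,h\rangle=\int f\bar h$, $\ j[f]=\operatorname{Im}(\bar f\nabla f)$, and $D[f]=\int\phi_f|f|^2$. Fix a smooth radial $\chi$ with values in $[0,1]$, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Put $\chi_\delta=\chi(\cdot/\delta)$.

By Hardy's inequality $\|f/|x|\|\le2\|\nabla f\|$, the quadratic map $f\mapsto\phi_f$ is bounded from $H^1$ to $W^{1,\infty}$. By the Hardy–Littlewood–Sobolev (HLS) inequality, convolution with $|x|^{-2}$ maps $L^{6/5}\to L^2$ and $L^{3/2}\to L^3$. For $f\in H^1$,
$$
-\Delta\phi_f=4\pi|f|^2,\qquad \|\nabla\phi_f\|^2=4\pi D[f],\qquad D[f]\le2\|f\|^3\|\nabla f\|. \tag{2.1}
$$
Testing the first identity against $|f|$ gives Lions' inequality
$$
4\pi\|f\|_3^3=\int\nabla\phi_f\cdot\nabla|f|\le(4\pi D[f])^{1/2}\|\nabla f\|. \tag{2.2}
$$

We use the following standard facts, which are justified in the Appendix. The mass and the energy
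$$E[u]=\|\nabla u\|^2+\int V|u|^2+\tfrac\lambda2D[u]$$
are conserved, and $\|\nabla u(t)\|$ is bounded. For $a=|x|^2$ and for $a=\langle x\rangle-1$, the quantity $P_a=-2\int\nabla a\cdot j[u]$ obeys the virial identity
$$
\begin{aligned}
P_a'={}&\int 4\,\nabla^2a(\nabla u,\nabla\bar u)-(\Delta^2a+2\nabla a\cdot\nabla V)|u|^2\,dx\\
&+\lambda\iint\frac{(\nabla a(x)-\nabla a(z))\cdot(x-z)}{|x-z|^3}|u(x)|^2|u(z)|^2\,dx\,dz .
\end{aligned} \tag{2.3}
$$
Moreover $Y=\|xu\|^2$ satisfies $Y'=P_{|x|^2}$.

For $t\ge1$ set
$$
g(t,y)=t^{3/2}e^{it|y|^2/4}u(t,ty),\qquad \phi(t)=\phi_{g(t)},\qquad N(t,y)=\frac\kappa{|y|}+\lambda\phi(t,y).
$$
Then $g\in C([1,\infty);H^1)\cap C^1([1,\infty);H^{-1})$, $\ \|g\|^2=M$, $\ D[g]=tD[u]$, and
$$
\partial_tg=i\big(-t^{-2}\Delta+t^{-1}N+V_0(ty)\big)g. \tag{2.4}
$$
Pairing with $\psi g$, for real $\psi\in W^{1,\infty}$, gives the continuity equation
$$
\frac d{dt}\int\psi|g|^2=-2t^{-2}\int\nabla\psi\cdot j[g]. \tag{2.5}
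$$
Taking $\psi=|y|^{-1}*\eta$ with arbitrary real $\eta\in C_c^\infty$, we obtain, for $s\le t$,
$$
|\phi(t)-\phi(s)|\le2\int_s^t\tau^{-2}\,|y|^{-2}*\big(|g||\nabla g|\big)(\tau)\,d\tau\qquad\text{a.e.} \tag{2.6}
$$

Since $\|\nabla g\|^2=\|t\nabla u+\frac i2xu\|^2=t^2\|\nabla u\|^2+\frac14(Y-tY')$, we have
$$
K(t):=\frac{\|\nabla g\|^2}{t}+t\int V(ty)|g|^2\,dy+\frac\lambda2D[g]=tE+\frac{Y}{4t}-\frac{Y'}4 .
$$
By (2.3), $Y''=8\|\nabla u\|^2-4\int x\cdot\nabla V|u|^2+2\lambda D[u]$. This gives the pseudoconformal law
$$
K'(t)=-t^{-2}\|\nabla g\|^2+\int(V_0+x\cdot\nabla V_0)|u|^2\,dx. \tag{2.7}
$$

For a time-dependent function $f$, write
$$
G_f(s)=\Big(\int_s^\infty\tau^{-2}\|\nabla f(\tau)\|^2\,d\tau\Big)^{1/2}.
$$

**Lemma 1.** *Under the hypotheses of Theorem A,*
$$
\|\nabla g(t)\|\lesssim\sqrt t,\qquad D[g(t)]\lesssim1,\qquad G_g(1)<\infty. \tag{2.8}
$$

*Proof.* Take $a=\langle x\rangle-1$ in (2.3). This function is convex, $\nabla a\cdot\nabla V\le0$, and $\Delta^2a=-15\langle x\rangle^{-7}$. Hence $P_a'\ge15\int\langle x\rangle^{-7}|u|^2$, while $|P_a|\le2\|u\|\|\nabla u\|$ is bounded. By (1.2), the last term of (2.7) is therefore bounded above by an integrable function of $t$. Integrate (2.7) and use that all three terms of $K$ are nonnegative. ∎

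## 3. Proof of Theorem A

We state the basic estimate for general real potentials, so that it can be reused later.

**Lemma 2.** *Let $f\in C([s,\infty);H^1)\cap C^1([s,\infty);H^{-1})$, with $s\geq1$, solve*
$$\partial_tf=i(-t^{-2}\Delta+t^{-1}N+R)f,$$
*where $N$ and $R$ are real and $O(1+|y|^{-2})$ locally uniformly in $t$. Let $\zeta\in H^1$, and suppose that on $\{\zeta\ne0\}$ the function $N$ agrees with an element of $C([s,\infty);W^{1,\infty})$. Let $\theta$ be real with $\partial_t\theta=N/t$, and put*
$$w=e^{-i\theta}f,\qquad \Lambda=\|\nabla\zeta\|+\sup_{\tau\ge s}\|\zeta\nabla N(\tau)\|.$$
*Then*
$$
\sup_{t\ge s}\|w(t)-w(s)\|^2\le4\|f(s)-\zeta\|^2+9\,\frac{\Lambda}{\sqrt s}\,G_f(s)+4\int_s^\infty\!\!\int|Rf\zeta|\,dy\,d\tau .
$$

*Proof.* The function $\zeta_\tau=e^{i(\theta(\tau)-\theta(s))}\zeta$ is $C^1$ in $\tau$ with values in $H^1$, and
$$\|\nabla\zeta_\tau\|\le\Lambda\,(1+\log(\tau/s)).$$
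When we differentiate $\langle f,\zeta_\tau\rangle$, the two terms containing $N$ cancel:
$$
\frac d{d\tau}\langle f,\zeta_\tau\rangle=i\tau^{-2}\langle\nabla f,\nabla\zeta_\tau\rangle+i\langle Rf,\zeta_\tau\rangle .
$$
Now $\langle f(\tau),\zeta_\tau\rangle=\langle w(\tau),e^{-i\theta(s)}\zeta\rangle$ and $\int_s^\infty\tau^{-2}(1+\log(\tau/s))^2d\tau=5/s$. By Cauchy–Schwarz,
$$
J:=\big|\langle w(t)-w(s),e^{-i\theta(s)}\zeta\rangle\big|\le\sqrt{5/s}\;\Lambda\,G_f(s)+\int_s^\infty\!\!\int|Rf\zeta| .
$$
Put $d=\|w(t)-w(s)\|$. Since $\|w\|$ is constant,
$$
d^2=2\operatorname{Re}\langle w(s)-w(t),w(s)\rangle\le2d\,\|f(s)-\zeta\|+2J .
$$
Hence $d^2\le4\|f(s)-\zeta\|^2+4J$. ∎

Theorem A follows from Lemma 1 and the next proposition.

**Proposition 3.** *For either sign of $\lambda$, the bounds (2.8) imply modified scattering.*

*Proof.* Put $\theta(t)=\int_1^tN(\tau)\,d\tau/\tau$ and $w=e^{-i\theta}g$.

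*Step 1: $w(t)$ converges in $L^2$.* Let $\Pi_L$ be the nearest-point projection of $\mathbb C$ onto the disc $\{|z|\le L\}$. It is $1$-Lipschitz, so $\|\nabla\Pi_Lf\|\le\|\nabla f\|$. For $0<\delta<1$ and $s\ge1$, choose
$$
\zeta=\chi_\delta\,\Pi_Lg(s),\qquad L=\sqrt s/\delta .
$$
By (2.2) and (2.8), $\|g(s)\|_3^3\lesssim\sqrt s$. Therefore
$$
\|g(s)-\Pi_Lg(s)\|^2\le\int_{|g(s)|>L}|g(s)|^2\le L^{-1}\|g(s)\|_3^3\lesssim\delta .
$$
Two points of the ball $\{|y|\le2\delta\}$ are at distance at most $4\delta$, so
$$
\|(1-\chi_\delta)g(s)\|^4\le4\delta\,D[g(s)]\lesssim\delta .
$$
Thus $\|g(s)-\zeta\|^2\lesssim\delta^{1/2}$, uniformly in $s$.

By (2.1) and (2.8), $\nabla N(\tau)$ is bounded in $L^2(|y|\ge\delta)$ uniformly in $\tau$. Hence
$$
\Lambda\le\|\nabla g(s)\|+C\delta^{-1}+L\sup_\tau\|\nabla N(\tau)\|_{L^2(|y|\ge\delta)}\le C_\delta\sqrt s .
$$
Finally, $R=V_0(\tau y)\le C_\delta\tau^{-p}$ on the support of $\zeta$. Lemma 2 gives
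$$
\sup_{t\ge s}\|w(t)-w(s)\|^2\le C\delta^{1/2}+C_\delta\big(G_g(s)+s^{1-p}\big).
$$
Since $G_g(1)<\infty$, we have $G_g(s)\to0$. Let $s\to\infty$ and then $\delta\to0$. We conclude that $w(t)$ converges in $L^2$ to some $w_\infty$, with $\|w_\infty\|^2=M$.

*Step 2: the phase is logarithmic.* Since $|g(t)|^2\to|w_\infty|^2$ in $L^1$, we have $\phi(t)\to\Phi:=\phi_{w_\infty}$ in $L^1_{\rm loc}$. The family $\phi(t)$ is bounded in $\dot H^1$, so $\Phi\in\dot H^1$. By (2.6) and HLS,
$$
\|\phi(t)-\Phi\|\lesssim\int_t^\infty\tau^{-2}\|g\|_3\|\nabla g\|\,d\tau\lesssim t^{-1/3}.
$$
Thus the integral
$$\beta(t)=\lambda\int_t^\infty(\phi(\tau)-\Phi)\,\frac{d\tau}\tau$$
converges absolutely in $L^2$, hence also almost everywhere. In particular $\beta(t)\to0$ a.e. By construction,
$$\theta(t)=(\kappa/|y|+\lambda\Phi)\log t+\beta(1)-\beta(t).$$
Set $U=e^{i\beta(1)}w_\infty$, so that $\|U\|^2=M$ and $\phi_U=\Phi$. Then
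$$
\operatorname{Err}(t)=\big\|g(t)-e^{i(\kappa/|y|+\lambda\Phi)\log t}U\big\|=\|e^{-i\beta(t)}w(t)-w_\infty\| .
$$
This tends to $0$ by Step 1 and dominated convergence. ∎

This completes the proof of Theorem A. For the rates in Theorems B and C, we record that
$$
\operatorname{Err}(t)\le\|w(t)-w_\infty\|+\|(e^{-i\beta(t)}-1)g(t)\| . \tag{3.1}
$$

## 4. Proof of Theorem B

### Scattering, including the endpoint

Assume $0<|\lambda|M\le2\kappa$; the case $M=0$ is trivial. By uniqueness, $g$ is radial. Let $m(t,r)=\int_{|y|<r}|g(t)|^2$. Newton's formula
$$\phi(t,y)=\int\frac{|g(t,z)|^2}{\max(|y|,|z|)}\,dz$$
gives $|\nabla\phi|=m/r^2$ at $|y|=r$. By (2.1) and Fubini's theorem,
$$
D[g]=\int_0^\infty\frac{m^2}{r^2}\,dr,\qquad \int\frac{|g|^2}{|y|}=\int_0^\infty\frac m{r^2}\,dr .
$$
Consequently
$$
K(t)\ge\frac{\|\nabla g\|^2}t+\frac{|\lambda|}2\int_0^\infty\frac{m(M-m)}{r^2}\,dr .
$$
Since $K'=-t^{-2}\|\nabla g\|^2$, we get
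$$
\|\nabla g(t)\|\lesssim\sqrt t,\qquad G_g(1)<\infty,\qquad \int_0^\infty\frac{m(M-m)}{r^2}\,dr\lesssim1. \tag{4.1}
$$

We claim that some mass stays away from the origin. Let $\psi_n=\min(|y|,n)$. Applying (2.5) to $\psi_n^2$ gives $\big|\frac d{dt}\|\psi_ng\|\big|\le2t^{-2}\|\nabla g\|$. Hence
$$
\|\psi_ng(t)\|\ge\|\psi_ng(T)\|-2G_g(T)\,T^{-1/2}\qquad(t\ge T). \tag{4.2}
$$
By the uncertainty principle $M\le2\|yg\|\|\nabla g\|$, we have $\|yg(T)\|\gtrsim T^{-1/2}$. As $G_g(T)\to0$, we can fix first $T$ and then $n$ so that the right side of (4.2) is a number $c>0$. Then
$$c^2\le r^2M+n^2(M-m(t,r))\qquad(t\ge T,\ r>0).$$
Thus $M-m(t,r)\gtrsim1$ for $t\ge T$ and $r\le c/\sqrt{2M}$. Using (4.1) for these $r$ and $m\le M$ for larger $r$, we obtain
$$
\sup_{t\ge1}\int\frac{|g(t)|^2}{|y|}\,dy<\infty . \tag{4.3}
$$
(For $t\le T$, use Hardy's inequality.) Since $D[g]\le M\int|g|^2/|y|$, the bounds (2.8) hold. Proposition 3 gives modified scattering, and its profile $U$ is radial.

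### The rate

Fix $s\ge2$, and put $\delta=s^{-1/5}$ and $S=\delta^{-3}\le s$. The potential $N$ is radial, with $|\nabla N|\lesssim|y|^{-2}$. Thus $N_\delta(t,y)=N(t,\max(|y|,\delta))$ belongs to $C([1,\infty);W^{1,\infty})$, and $|\nabla N_\delta|\lesssim\delta^{-2}$. Let $f$ solve the linear problem
$$
\partial_tf=i(-t^{-2}\Delta+t^{-1}N_\delta)f,\qquad f(S)=\chi_\delta g(S).
$$
Its propagator is unitary on $L^2$ and preserves $H^1$.

The function $\chi_\delta g$ solves the same equation with source $it^{-2}(2\nabla\chi_\delta\cdot\nabla g+g\Delta\chi_\delta)$. By Hardy's inequality, this source has norm $O(\delta^{-1}t^{-3/2})$. The function $\nabla f$ solves it with source $it^{-1}f\nabla N_\delta$. By Duhamel's formula, for $t\ge s$,
$$
\|\chi_\delta g(t)-f(t)\|\lesssim\delta^{-1}S^{-1/2}=\delta^{1/2},\qquad \|\nabla f(t)\|\lesssim\delta^{-2}\log t .
$$
Put $\tilde w(t)=\exp\big(-i\int_1^tN_\delta\,d\tau/\tau\big)f(t)$. Lemma 2 with $\zeta=f(s)$ and $R=0$ gives
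$$\|\tilde w(t)-\tilde w(s)\|\lesssim\delta^{-2}s^{-1/2}\log s\qquad(t\ge s).$$
We have $N_\delta=N$ on the support of $\chi_\delta$, and $\|(1-\chi_\delta)g\|\lesssim\delta^{1/2}$ by (4.3). Hence $\|w(t)-\tilde w(t)\|\lesssim\delta^{1/2}$ for $t\ge s$. Altogether,
$$\|w(s)-w_\infty\|\lesssim s^{-1/10}\log s .$$

Next apply (2.5) with $\psi(z)=1/\max(|y|,|z|)$. This gives $|\partial_t\phi(t,y)|\lesssim t^{-3/2}|y|^{-2}$, and so $|\beta(t,y)|\lesssim t^{-1/2}|y|^{-2}$. Therefore
$$|e^{-i\beta}-1|^2\le4|\beta|^{1/2}\lesssim t^{-1/4}|y|^{-1}.$$
By (4.3), the last term of (3.1) is $O(t^{-1/8})$. This proves part 1.

### Standing waves

Let $|\lambda|M>2\kappa$. Take a smooth radial $f$ of mass $M$ supported in $\{1<|x|<1+\eta\}$. By Newton's formula, its potential energy is at most $\kappa M-\frac{|\lambda|M^2}{2(1+\eta)}$, which is negative for small $\eta$. Under $f\mapsto\nu^{3/2}f(\nu\,\cdot)$, the kinetic and potential energies scale as $\nu^2$ and $\nu$. So the infimum of $E$ over radial $f\in H^1$ with $\|f\|^2\le M$ is negative.

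Minimizing sequences are bounded in $H^1$ by (2.1). The embedding $H^1_{\rm rad}(\mathbb R^3)\subset L^{12/5}$ is compact [S], and $D$ is continuous on $L^{12/5}$ by HLS. The other terms of $E$ are weakly lower semicontinuous, so a minimizer $Q$ exists. For $c>1$ we have $E[cQ]\le c^2E[Q]<E[Q]$, which forces $\|Q\|^2=M$.

The Euler–Lagrange equation
$$(-\Delta+V+\lambda\phi_Q+\omega)Q=0$$
holds against radial test functions, hence against all test functions by averaging over rotations. Pairing it with $Q$ gives $\omega M=-E[Q]+\frac{|\lambda|}2D[Q]>0$. Pairing it with $\psi_n^2Q$, and using $\phi_Q\le M/|x|$, gives
$$
\omega\|\psi_nQ\|^2\le\|Q\nabla\psi_n\|^2+|\lambda|\int\phi_Q\psi_n^2|Q|^2\le M+|\lambda|M^{3/2}\|\psi_nQ\| .
$$
Letting $n\to\infty$ shows that $Q\in\Sigma$. Modified scattering forces the mass in every fixed ball to tend to zero, so it fails for $e^{-i\omega t}Q$. ∎

## 5. Proof of Theorem C

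Here $\varepsilon\le1$, and constants depend only on $V,\lambda,b,\alpha$. Put
$$I_t[f]=\|\nabla f\|^2+t^2\int V(ty)|f|^2\,dy,\qquad I(t)=I_t[g(t)]=tK-\tfrac\lambda2tD[g].$$
For fixed $f$, rescaling (1.3) gives
$$
\partial_tI_t[f]=t\int(2V+x\cdot\nabla V)(ty)\,|f|^2\,dy\le\frac bt\,I_t[f]. \tag{5.1}
$$
By (2.5) and Sobolev's inequality,
$$
\Big|\frac d{dt}D[g]\Big|=4t^{-2}\Big|\int\nabla\phi\cdot j[g]\Big|\lesssim t^{-2}\|\nabla\phi\|_3\,I. \tag{5.2}
$$
By (2.7), $I'=(\partial_tI_t)[g]-\frac\lambda2t\frac d{dt}D[g]$. Hence
$$I'\le\big(b+C\|\nabla\phi\|_3\big)\,I/t. \tag{5.3}$$

By (A.1) below and HLS, $I(1)\le C_0\varepsilon^2$ and $\|\nabla\phi(1)\|_3\lesssim\varepsilon^2$. Suppose that $I(t)\le2C_0\varepsilon^2t^{2\alpha}$ on $[1,T]$. Then (2.6), HLS and Sobolev's inequality give, for $1\le s\le t\le T$,
$$
\|\phi(t)-\phi(s)\|_3\lesssim\varepsilon^2s^{2\alpha-1},\qquad \|\Delta\phi(t)\|_3=4\pi\|g(t)\|_6^2\lesssim\varepsilon^2t^{2\alpha}. \tag{5.4}
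$$
The interpolation inequality $\|\nabla\psi\|_3^2\lesssim\|\psi\|_3\|\Delta\psi\|_3$ yields
$$\|\nabla\phi(t)-\nabla\phi(s)\|_3\lesssim\varepsilon^2s^{2\alpha-1/2}\qquad\text{if also } t\le2s.$$
Since $\alpha<1/4$, dyadic summation gives $\|\nabla\phi\|_3\lesssim\varepsilon^2$ on $[1,T]$. For small $\varepsilon$, (5.3) then improves the assumed bound to $I(t)\le C_0\varepsilon^2t^{2\alpha}$. By continuity, all these estimates hold for all times. In view of (5.2), the bounds (2.8) hold, and Proposition 3 gives modified scattering.

For the rate, apply Lemma 2 with $\zeta=g(s)$. We have $\|\zeta\nabla\phi\|\le\|\zeta\|_6\|\nabla\phi\|_3$, so $\Lambda\lesssim\varepsilon s^\alpha$. Also $G_g(s)\lesssim\varepsilon s^{\alpha-1/2}$. By (5.1), $I_\tau[g(s)]\le(\tau/s)^bI(s)\lesssim\varepsilon^2\tau^{2\alpha}$, and therefore
$$
\int V(\tau y)|g(\tau)||g(s)|\,dy\le\tau^{-2}I(\tau)^{1/2}I_\tau[g(s)]^{1/2}\lesssim\varepsilon^2\tau^{2\alpha-2}.
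$$
Thus $\|w(s)-w_\infty\|\lesssim\varepsilon s^{\alpha-1/2}$. By (5.4), the last term of (3.1) is at most
$$\|\beta(t)\|_3\|g(t)\|_6\lesssim\varepsilon^3t^{3\alpha-1}\le\varepsilon t^{\alpha-1/2}.$$
This proves Theorem C. ∎

## Appendix. Well-posedness and the virial identity

**Existence and uniqueness.** We have $0\le V\lesssim1+|x|^{-2}$. By Hardy's inequality, the form $q(f,h)=\langle\nabla f,\nabla h\rangle+\langle Vf,h\rangle$ is closed on $H^1$. The associated operator $H$ generates a bounded, strongly continuous group $e^{itH}$ on $H^1$. The map $f\mapsto\phi_ff$ is Lipschitz on bounded subsets of $H^1$. Picard iteration therefore gives a unique local solution in $C_tH^1\cap C^1_tH^{-1}$.

**Conservation laws.** Pairing the equation with $u$ gives conservation of mass. Since $e^{-itH}u\in C^1_tH^1$, we have $\frac d{dt}q(u,u)=2\lambda\operatorname{Re}q(u,i\phi_uu)$. This cancels
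$$\frac d{dt}\,\frac\lambda2D[u]=2\lambda\operatorname{Re}\langle\partial_tu,\phi_uu\rangle=2\lambda\operatorname{Re}q(iu,\phi_uu),$$
so $E$ is conserved.

With $\psi_n=\min(|x|,n)$, we have $\frac d{dt}\|\psi_nu\|^2=-4\int\psi_n\nabla\psi_n\cdot j[u]$. Using (2.1) for the first bound below and letting $n\to\infty$ for the second, we obtain
$$
\|\nabla u(t)\|^2\le2E+\lambda^2M^3,\qquad \|xu(t)\|\le\|xu_0\|+2|t|\sup_\tau\|\nabla u(\tau)\| . \tag{A.1}
$$
So the solution is global. The same limit gives $Y'=P_{|x|^2}$. Thus $xu(t)$ is weakly continuous in $L^2$ and has continuous norm, which shows that $u\in C(\mathbb R;\Sigma)$.

**The virial identity.** Put $W=V+\lambda\phi_u$. For $a\in C_c^\infty(\mathbb R^3\setminus\{0\})$, the usual integration by parts gives
$$
P_a'=\int4\,\nabla^2a(\nabla u,\nabla\bar u)-(\Delta^2a+2\nabla a\cdot\nabla W)|u|^2\,dx .
$$
This is justified by mollifying in $x$, because $u$ and $Wu$ belong to $C_tH^1$ near the support of $a$.

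For $a=|x|^2$ or $a=\langle x\rangle-1$, apply the time-integrated identity to $a_n=\chi_{1/n}(1-\chi_n)a$. For $|\gamma|\le4$ we have $|\partial^\gamma a_n|\lesssim|x|^{2-|\gamma|}$, uniformly in $n$. On bounded time intervals, all integrands are therefore dominated by a multiple of
$$|\nabla u|^2+(|x|^{-2}+|x|^2)|u|^2,$$
which is integrable. Let $n\to\infty$ and symmetrize the Hartree term to obtain (2.3).
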